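\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\title{A finite-dimensional construction of the hyperk\"ahler structure
on $T^{*}G^{c}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group, not necessarily connected, with Lie
algebra $\g$. Realize $G$ as a closed subgroup of $O(n)$, so that its
complexification $G^{c}$ lies in $GL(n,\C)$. The polar decomposition
\cite[III.8]{BtD} says that
\begin{equation}\label{polar}
   G\times\g\to G^{c},\qquad (k,x)\mapsto k\exp(ix)
\end{equation}
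is a diffeomorphism. One can think of this map as solving an
initial-value problem: it returns the value at $s=1$ of the path with
$du/ds=u\,(ix)$ and $u(0)=k$. In this note we replace the constant $x$
by a solution of Nahm's equations. The result is a polar decomposition
of the cotangent bundle $T^{*}G^{c}$, and with it a short proof of
Kronheimer's theorem that this manifold is hyperk\"ahler.

By a hyperk\"ahler structure we mean a Riemannian metric $h$ and
orthogonal, integrable complex structures $I$, $J$, $K$, with
$IJ=K=-JI$, for which the forms
\[
  \omega_{1}=h(I\cdot,\cdot),\qquad \omega_{2}=h(J\cdot,\cdot),\qquad
  \omega_{3}=h(K\cdot,\cdot)
\]
are closed. The theorem is Proposition~1 of \cite{K}. We include in the
statement the further properties which are established there.

\begin{proposition}[Kronheimer]\label{main}
  For every compact Lie group $G$, there is a hyperk\"ahler structure on
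  $T^{*}G^{c}$ preserved by the left and right actions of $G$. In this
  structure $I$ is the natural complex structure,
  $\omega_{2}+i\omega_{3}$ is the canonical holomorphic symplectic form,
  and the metric is complete.
\end{proposition}

The proof in \cite{K} has three substantial ingredients. A moduli space
of solutions to Nahm's equations is made into a manifold by a slice
theorem in Banach spaces. It is hyperk\"ahler by an infinite-dimensional
version of the quotient construction \cite{HKLR}, for which the reader
is referred to \cite{H}. It is identified with $T^{*}G^{c}$ by
Donaldson's solution \cite{D} of a nonlinear boundary-value problem,
which uses the calculus of variations for paths in $G^{c}/G$. The later
accounts known to us, such as \cite{B,M2}, follow this route or quote
its conclusion. The closest to ours is that of Dancer and Swann
\cite{DS}, who showed that Kronheimer's moduli space is a product
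$G\times W$, with $W$ an open set of initial values in $\g^{3}$.

We take $G\times W$ as the starting point, and need none of the three
ingredients. A single integration by parts shows both that $G\times W$
is hyperk\"ahler and that it maps to $T^{*}G^{c}$ by a local
isomorphism. Two convexity inequalities show that the map is proper. It
is therefore a covering, and it has one sheet because over the zero
section it is \eqref{polar}. Apart from \eqref{polar}, we assume only
calculus on finite-dimensional manifolds and the basic theory of the
initial-value problem for ordinary differential equations.

It is this argument that we offer as new, not the objects which appear
in it. The linear equations \eqref{linear}, the metric \eqref{metric}
and, up to conventions, the map $\Phi$ all come from \cite{K}; the
complex notation is that of \cite{D}. That the map respects the
holomorphic symplectic forms is stated in \cite{K}, and for an indefinite
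analogue in \cite{BRR}, once the moduli space and its metric have been
constructed. Here the same identity is used to construct them.

The next section contains the proof of everything but completeness. The
third section deals with that, and checks that the metric is
Kronheimer's.

\section{Nahm's equations as an initial-value problem}

Fix a $G$-invariant inner product $\ip{\ ,\ }$ on $\g$, with norm
$|\cdot|$, and extend it complex-bilinearly to $\g^{c}$. We identify
$T^{*}G^{c}$ with $G^{c}\times\g^{c}$ in such a way that the tautological
$1$-form at $(g,\eta)$ is $\ip{\eta,g^{-1}dg}$. A tangent vector
$(\delta g,\delta\eta)$ will be recorded as
$(w,q)=(g^{-1}\delta g,\delta\eta)$. By the Maurer--Cartan equation, the
canonical form $\Omega=-d\ip{\eta,g^{-1}dg}$ is
\begin{equation}\label{canonical}
  \Omega\bigl((w,q),(w',q')\bigr)
     =\ip{w,q'}-\ip{w',q}+\ip{\eta,[w,w']}.
\end{equation}

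Let $W$ be the set of solutions $A=(A_{1},A_{2},A_{3}):[0,1]\to\g^{3}$
of Nahm's equations
\begin{equation}\label{Nahm}
  \dot A_{1}=-[A_{2},A_{3}],\qquad
  \dot A_{2}=-[A_{3},A_{1}],\qquad
  \dot A_{3}=-[A_{1},A_{2}],
\end{equation}
where the dot is $d/ds$. The map $A\mapsto A(0)$ identifies $W$ with an
open subset of $\g^{3}$. So $W$ is a manifold, and its tangent vectors at
$A$ are the solutions $t=(t_{1},t_{2},t_{3})$ of the linearization of
\eqref{Nahm}. For each $R$, the subset
\[
   W_{R}=\{\,A\in W : |A(s)|\le R\text{ for all }s\,\}
\]
is compact. Indeed, by continuous dependence, a limit of initial values
from $W_{R}$ gives a solution which obeys the same bound for as long as
it exists in $[0,1]$, and which therefore exists on the whole interval.

Put $M=G\times W$, a manifold of dimension $4\dim G$. Given $(k,A)\in M$,
define $u:[0,1]\to G^{c}$ and $\beta:[0,1]\to\g^{c}$ by
\begin{equation}\label{u}
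   \dot u=u\,(iA_{1}),\quad u(0)=k;\qquad \beta=A_{2}+iA_{3}.
\end{equation}
Our substitute for \eqref{polar} is the smooth map
\[
   \Phi:M\to T^{*}G^{c},\qquad \Phi(k,A)=\bigl(u(1),\beta(1)\bigr).
\]
We write $\nabla=d/ds+[iA_{1},\,\cdot\,]$. This operator obeys the
Leibniz rule for both the bracket and the bilinear form. The last two of
the equations \eqref{Nahm} say that $\nabla\beta=0$, or equivalently that
$u\beta u^{-1}$ is constant.

There are two things to prove:
\begin{enumerate}
  \item\label{local} \emph{$M$ has a hyperk\"ahler structure for which
  $\Phi$ is an $I$-holomorphic local diffeomorphism with
  $\Phi^{*}\Omega=\omega_{2}+i\omega_{3}$;}
  \item\label{global} \emph{$\Phi$ is a bijection.}
\end{enumerate}

\subparagraph{Proof of (\ref{local}).}
Let $e_{1},e_{2},e_{3}$ be the standard imaginary units of the
quaternions $\HH$. For $A\in W$, let $V_{A}$ be the space of paths
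$a=a_{0}+\sum a_{j}e_{j}:[0,1]\to\g\otimes\HH$ satisfying the linear
equation $\dot a=\sum_{j}[A_{j},a]\,e_{j}$. In components,
\begin{equation}\label{linear}
\begin{aligned}
  \dot a_{0}&=-[A_{1},a_{1}]-[A_{2},a_{2}]-[A_{3},a_{3}],\\
  \dot a_{1}&=\phantom{-}[A_{1},a_{0}]-[A_{2},a_{3}]+[A_{3},a_{2}],\\
  \dot a_{2}&=\phantom{-}[A_{2},a_{0}]-[A_{3},a_{1}]+[A_{1},a_{3}],\\
  \dot a_{3}&=\phantom{-}[A_{3},a_{0}]-[A_{1},a_{2}]+[A_{2},a_{1}].
\end{aligned}
\end{equation}
Evaluation at $s=0$ identifies $V_{A}$ with $\g\otimes\HH$, so $V_{A}$
also has dimension $4\dim G$. Since the $e_{j}$ enter the equation on the
right, left multiplication by $e_{1},e_{2},e_{3}$ defines operators
$I,J,K$ on $V_{A}$. They are orthogonal for the inner product
\begin{equation}\label{metric}
   h(a,a')=\int_{0}^{1}\sum_{j=0}^{3}\ip{a_{j},a'_{j}}\,ds .
\end{equation}
In the complex variables $p=a_{0}+ia_{1}$ and $q=a_{2}+ia_{3}$ we have
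$I(p,q)=(ip,iq)$ and $J(p,q)=(-\bar q,\bar p)$, and hence
\begin{equation}\label{omegac}
  (\omega_{2}+i\omega_{3})(a,a')
     =\int_{0}^{1}\bigl(\ip{p,q'}-\ip{p',q}\bigr)\,ds .
\end{equation}
The last two lines of \eqref{linear} combine to give
\begin{equation}\label{q}
   \nabla q=[\beta,p].
\end{equation}

To turn $a\in V_{A}$ into a tangent vector to $M$, set
\[
   \xi(s)=\int_{s}^{1}a_{0},\qquad t_{j}=a_{j}+[A_{j},\xi]
   \quad(j=1,2,3).
\]
From \eqref{Nahm}, \eqref{linear} and the Jacobi identity,
\[
  \dot t_{1}=-[A_{2},a_{3}]+[A_{3},a_{2}]-[[A_{2},A_{3}],\xi]
            =-[A_{2},t_{3}]-[t_{2},A_{3}],
\]
and cyclically. These are the linearized Nahm equations, so we have a
linear map
\[
   L:V_{A}\to T_{(k,A)}M,\qquad La=\bigl(k\,\xi(0),\,t\bigr).
\]

\begin{lemma}\label{identity}
  The composite $d\Phi\circ L$ is complex-linear with respect to $I$, and
  it pulls $\Omega$ back to $\omega_{2}+i\omega_{3}$.
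\end{lemma}

\begin{proof}
  Let $\delta u$ be the derivative of $u$ in the direction $La$. By
  \eqref{u}, the path $v=u^{-1}\delta u$ satisfies $\nabla v=it_{1}$ and
  $v(0)=\xi(0)$. Since $\nabla\xi=-a_{0}+i[A_{1},\xi]$, the difference
  $w=v-\xi$ is the solution of
  \begin{equation}\label{w}
     \nabla w=p,\qquad w(0)=0.
  \end{equation}
  As $\xi(1)=0$, we have
  \[
     d\Phi(La)=\bigl(v(1),\,t_{2}(1)+it_{3}(1)\bigr)
              =\bigl(w(1),q(1)\bigr),
  \]
  which is complex-linear in $(p,q)$.

  Now take a second element $a'\in V_{A}$, with corresponding paths
  $p',q',w'$, and consider
  \[
     F(s)=\ip{w,q'}-\ip{w',q}+\ip{\beta,[w,w']}.
  \]
  Then $F(0)=0$, while $F(1)=\Omega(d\Phi(La),d\Phi(La'))$ by
  \eqref{canonical}. Using \eqref{q}, \eqref{w} and $\nabla\beta=0$, we
  find
  \begin{align*}
     \dot F=\ip{p,q'}-\ip{p',q}
        &+\bigl(\ip{w,[\beta,p']}+\ip{\beta,[w,p']}\bigr)\\
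        &+\bigl(\ip{\beta,[p,w']}-\ip{w',[\beta,p]}\bigr).
  \end{align*}
  Both expressions in parentheses vanish, by the invariance of
  $\ip{\ ,\ }$. So $F(1)$ is the integral \eqref{omegac}.
\end{proof}

If $d\Phi(La)=0$, the lemma gives $h(a,a)=\omega_{2}(a,Ja)=0$. The
composite
\[
  V_{A}\xrightarrow{\ L\ }T_{(k,A)}M
       \xrightarrow{\ d\Phi\ }T_{\Phi(k,A)}(T^{*}G^{c})
\]
is therefore injective. The three spaces have the same real dimension, so
$L$ and $d\Phi$ are \emph{both} isomorphisms. In particular $\Phi$ is a
local diffeomorphism, and we can use $L$ to transfer $h,I,J,K$ to $M$.
The resulting tensors are smooth, because $a$ depends smoothly on $A(0)$
and $a(0)$. The lemma now says that $I$ is pulled back from $T^{*}G^{c}$
and that $\omega_{2}+i\omega_{3}=\Phi^{*}\Omega$. Thus $I$ is integrable,
and $\omega_{2}$ and $\omega_{3}$ are closed.

The remaining conditions follow by symmetry. The cyclic permutation
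$\sigma(k,A_{1},A_{2},A_{3})=(k,A_{2},A_{3},A_{1})$ is a diffeomorphism
of $M$, whose derivative sends $L(a_{0},a_{1},a_{2},a_{3})$ to
$L(a_{0},a_{2},a_{3},a_{1})$. It therefore preserves $h$ and pulls
$I,J,K$ back to $J,K,I$ respectively. So $J$ and $K$ are integrable, and
$\omega_{1}=\sigma^{*}\omega_{3}$ is closed. This proves (\ref{local}).

\subparagraph{Proof of (\ref{global}).}
We first bound $A$ in terms of $\Phi(k,A)$. Let $\|\cdot\|$ denote the
Hermitian norm on $\C^{n}$ and the associated operator norm. The first
half of the following lemma is known, and is used by Mayrand
\cite[\S4.2]{M1} to show that a K\"ahler potential on $G\times W$ is
proper. The second is in the spirit of the differential inequality for a
largest eigenvalue in \cite[\S2]{D}.

\begin{lemma}\label{estimate}
  For $(k,A)\in M$, each $|A_{j}|^{2}$ is a convex function of $s$, and
  \begin{equation}\label{bound}
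     \|A_{1}(0)\|\le\log\|u(1)\|+\tfrac12\max_{s}\|\dot A_{1}(s)\| .
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{Nahm}, for each $j$,
  \[
    \frac{d}{ds}|A_{j}|^{2}=-2\ip{A_{1},[A_{2},A_{3}]},\qquad
    \frac{d^{2}}{ds^{2}}|A_{j}|^{2}
       =2\bigl(|\dot A_{1}|^{2}+|\dot A_{2}|^{2}+|\dot A_{3}|^{2}\bigr).
  \]
  This gives the convexity.

  The matrix $A_{1}$ is real and skew, so $H=iA_{1}$ is Hermitian, with
  spectrum symmetric about zero. We can therefore choose a unit
  eigenvector $z_{0}$ of $H(0)$ with eigenvalue $\|A_{1}(0)\|$. The
  nowhere-zero path $z=u^{*}kz_{0}$ satisfies $\dot z=Hz$ and
  $z(0)=z_{0}$. For $f=\log\|z\|$ we get $\dot f=z^{*}Hz/\|z\|^{2}$ and
  \[
    \ddot f=\frac{z^{*}\dot Hz}{\|z\|^{2}}
       +2\,\frac{\|Hz\|^{2}\|z\|^{2}-(z^{*}Hz)^{2}}{\|z\|^{4}}
       \ \ge\ -\|\dot A_{1}\|,
  \]
  by the Cauchy--Schwarz inequality. Since $f(0)=0$,
  $\dot f(0)=\|A_{1}(0)\|$ and $f(1)\le\log\|u(1)\|$, Taylor's formula
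  gives \eqref{bound}.
\end{proof}

Suppose that $\Phi(k,A)$ ranges over a compact set, so that $u(1)$,
$u(1)^{-1}$ and $\beta(1)$ are bounded. Then $\beta(0)$ is bounded too,
because
\[
   k\,\beta(0)\,k^{-1}=u(1)\,\beta(1)\,u(1)^{-1}.
\]
By convexity, $A_{2}$ and $A_{3}$ are uniformly bounded on $[0,1]$, and
hence so is $\dot A_{1}=-[A_{2},A_{3}]$. The inequality \eqref{bound} now
bounds $A_{1}(0)$, and with it $A_{1}$ on the whole interval. The inverse
image of our compact set is thus a closed subset of some $G\times W_{R}$,
and $\Phi$ is proper.

For a proper local diffeomorphism, the number of points in a fibre
(possibly zero) is finite and locally constant on the target. Every point
$(g,\eta)$ can be joined by a path to $(g,0)$, so it is enough to count
the points over $(g,0)$. If $\beta(1)=0$ then $\beta$ vanishes
identically. The solutions of \eqref{Nahm} with this property are the
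constants $A=(x,0,0)$, $x\in\g$, and for these
\[
    \Phi(k,A)=\bigl(k\exp(ix),0\bigr).
\]
By \eqref{polar}, exactly one pair $(k,x)$ is sent to $(g,0)$. This
proves (\ref{global}).

\medskip
The diffeomorphism $\Phi$ now carries the hyperk\"ahler structure of $M$
to $T^{*}G^{c}$, with $I$ and $\omega_{2}+i\omega_{3}$ as required. For
the invariance, let $(l,r)\in G\times G$ act on $M$ by
\[
    (k,A)\mapsto(lkr^{-1},\,rAr^{-1}).
\]
The derivative of this map sends $La$ to $L(rar^{-1})$, so it preserves
$h$, $I$, $J$ and $K$. In \eqref{u} it replaces $u$ by $lur^{-1}$ and
$\beta$ by $r\beta r^{-1}$. Under $\Phi$ it therefore becomes
$(g,\eta)\mapsto(lgr^{-1},r\eta r^{-1})$, which is the cotangent lift of
$g\mapsto lgr^{-1}$.

\section{The metric}

It remains to see that $h$ is complete. As in \cite{K}, the reason is
that the $L^{2}$ norm of a solution controls its size pointwise. Let
$E(k,A)=\int_{0}^{1}|A|^{2}\,ds$. Since $\ip{A_{j},[A_{j},\xi]}=0$,
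\[
   dE(La)=2\int_{0}^{1}\sum_{j=1}^{3}\ip{A_{j},a_{j}}\,ds
          \le 2\sqrt{E}\,\sqrt{h(a,a)} .
\]
So $\sqrt{1+E}$ has gradient of length at most $1$, and $E$ is bounded on
every metric ball in $M$. On the other hand, \eqref{Nahm} gives
$|\dot A|\le c|A|^{2}$ for a constant $c$, and $|A(s)|\le\sqrt E$ for at
least one $s$. Hence
\[
    \max_{s}|A(s)|\le\sqrt{E}+cE .
\]
Every ball therefore lies in one of the compact sets $G\times W_{R}$, and
the proof of Proposition~\ref{main} is finished.\qed

\subparagraph{Remarks.}
(A) The metric is the one constructed in \cite{K}. The moduli space used
there consists of the solutions $(B_{0},\dots,B_{3})$ of
$\dot B_{1}+[B_{0},B_{1}]+[B_{2},B_{3}]=0$ and its cyclic permutations,
modulo gauge transformations equal to $1$ at both ends. If $\gamma$
solves $\dot\gamma=\gamma B_{0}$ with $\gamma(1)=1$, then
\[
   B\mapsto\bigl(\gamma(0)^{-1},\ \gamma B_{1}\gamma^{-1},\
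     \gamma B_{2}\gamma^{-1},\ \gamma B_{3}\gamma^{-1}\bigr)
\]
identifies that space with $G\times W$, as in \cite{DS}. Kronheimer's
tangent space at $B=(0,A)$ is $V_{A}$, with the same $h,I,J,K$ as above.
The variation of $\gamma$ in the direction $a$ is $-\xi$, so the
derivative of the identification is $L$. The two structures thus agree
along $\{1\}\times W$, and by left-invariance they agree everywhere.

(B) The action of $SO(3)$ noted in \cite{K} extends the symmetry
$\sigma$. If we write $A=\sum A_{j}e_{j}$, then \eqref{Nahm} becomes
$\dot A=\frac12\sum_{j}[A_{j},A]\,e_{j}$. The automorphism group $SO(3)$
of $\HH$ respects this equation, as well as \eqref{linear},
\eqref{metric} and the definition of $L$. It therefore acts on $M$ by
isometries which rotate $I,J,K$ as it rotates $e_{1},e_{2},e_{3}$.

\begin{thebibliography}{99}

\bibitem{B} R.~Bielawski, \emph{Lie groups, Nahm's equations and
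hyperk\"ahler manifolds}, lectures at G\"ottingen, 2005,
arXiv:math/0509515.

\bibitem{BRR} R.~Bielawski, N.~M.~Rom\~ao and M.~R\"oser, \emph{The
Nahm--Schmid equations and hypersymplectic geometry}, arXiv:1711.02649.

\bibitem{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of
compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{DS} A.~Dancer and A.~Swann, \emph{Hyperk\"ahler metrics
associated to compact Lie groups}, Math. Proc. Cambridge Philos. Soc.
\textbf{120} (1996), 61--69.

\bibitem{D} S.~K.~Donaldson, \emph{Nahm's equations and the
classification of monopoles}, Comm. Math. Phys. \textbf{96} (1984),
387--407.

\bibitem{H} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann
surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{HKLR} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om and
M.~Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math.
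Phys. \textbf{108} (1987), 535--589.

\bibitem{K} P.~B.~Kronheimer, \emph{A hyperk\"ahler structure on the
cotangent bundle of a complex Lie group}, MSRI preprint, 1988,
arXiv:math/0409253.

\bibitem{M1} M.~Mayrand, \emph{Stratified hyperk\"ahler spaces from
semisimple Lie algebras}, arXiv:1709.09126.

\bibitem{M2} M.~Mayrand, \emph{Kempf--Ness type theorems and Nahm
equations}, arXiv:1809.04518.

\end{thebibliography}

\end{document}
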